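# Gradient regularity for degenerate fully nonlinear equations with nonlinear oblique boundary conditions on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $C^{1,\alpha}$ regularity up to the boundary for $|Du|^\beta F(D^2u,x)=f$, with $f\in L^q$ and $q>n$, on arbitrary Lipschitz domains. The oblique boundary condition may be fully nonlinear, provided it is convex or concave in the gradient. On $C^1$ domains this proviso is unnecessary. No convexity of $F$ is assumed. For differentiable boundary operators, including linear ones, we obtain sharp exponents. For an arbitrary degeneracy law we obtain an explicit modulus of continuity for $Du$, without a Dini condition. The main step is a Liouville theorem of Evans–Krylov type for the boundary operator.

## 1. Introduction

### 1.1. Known results

Let $F$ be uniformly elliptic. Imbert and Silvestre [16] proved interior $C^{1,\alpha}$ regularity for
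$$|Du|^\beta F(D^2u,x)=f,\qquad \beta\ge0,\tag{1.1}$$
with $f$ bounded and $F$ independent of $x$. The optimal exponent was found in [2]. Banerjee and Verma [3] proved $C^{1,\alpha}$ regularity up to the boundary, for some $\alpha>0$, for the Neumann problem on $C^2$ domains. Ricarte [24] sharpened the exponent.

Byun, Kim and Oh [7] extended this to linear oblique conditions on $C^1$ domains. Their exponent is limited by $1/(1+\beta)$, by the boundary data, and by the exponent of the flat homogeneous oblique problem studied in [17, 21]. More general power-like degeneracies, singular equations and Hamiltonian terms are treated in [5, 6, 15]. These results all concern $C^1$ domains, linear boundary conditions and bounded $f$.

In the interior, Wang, Yin and Zhuang [25] allow $f\in L^q$, $q>n$. Andrade, Pellegrino, Pimentel and Teixeira [1] prove $C^1$ regularity for $\sigma(|Du|)F(D^2u)=f$ when $\sigma^{-1}$ is Dini continuous.

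For nondegenerate equations, nonlinear oblique conditions on smooth domains are studied in [4, 20]. On Lipschitz domains, Lieberman [19] proved gradient continuity when a directional derivative is prescribed, for a class of equations that includes Bellman equations.

### 1.2. Setting

Let $n\ge2$ and write $x=(x',x_n)$. Fix $0<\lambda\le\Lambda$, $N\ge1$, $\alpha_0\in(0,1]$ and $q\in(n,\infty]$, and put $\tau=1-n/q$. Fix $L,\mu>0$ satisfying the obliqueness condition
$$\mu L<1.$$
Let $\Omega=\{x_n>\varphi(x')\}$, where $\varphi:\mathbb R^{n-1}\to\mathbb R$, $\operatorname{Lip}\varphi\le L$ and $\varphi(0)=0$.

Let $\mathcal M^+(X)=\Lambda\operatorname{tr}X^+-\lambda\operatorname{tr}X^-$ and $\mathcal M^-(X)=-\mathcal M^+(-X)$. We assume $F(0,x)=0$ and
$$\mathcal M^-(X-Y)\le F(X,x)-F(Y,x)\le\mathcal M^+(X-Y),\qquad |F(X,x)-F(X,y)|\le\omega_F(|x-y|)|X|,$$
where $\omega_F$ is a modulus of continuity and $|X|$ is the operator norm.

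The boundary operator is $G(p,z,x')=p_n-h(p',z,x')$. For $|z|,|\tilde z|\le N$ and $|x'|,|y'|<1$ we assume that $h$ is $\mu$-Lipschitz in $p'$ and that
$$|h(p',z,x')-h(p',\tilde z,y')|\le N|z-\tilde z|^{\alpha_0}+N(1+|p'|)|x'-y'|^{\alpha_0}.\tag{1.2}$$

Let $\sigma:(0,\infty)\to(0,1]$ be continuous and nondecreasing, with $\sigma(1)=1$. We study
$$\begin{cases}|F(D^2u,x)|\le\dfrac{f(x)+N|Du|}{\sigma(|Du|)}&\text{in }\Omega\cap B_1,\text{ where }Du\ne0,\\[2mm] G(Du,u,x')=0&\text{on }\partial\Omega\cap B_1.\end{cases}\tag{1.3}$$
Here $u\in C(\overline\Omega\cap B_1)$, $|u|\le N$, $f\ge0$ and $\|f\|_{L^q}\le N$.

Problem (1.3) is understood in the viscosity sense. Test functions are $C^2$ if $q=\infty$, and belong to $W^{2,q}_{\rm loc}(\mathbb R^n)\subset C^1$ if $q<\infty$. Suppose $u-\psi$ has a local maximum, relative to $\overline\Omega$, at $x_0$. If $x_0\in\partial\Omega$, we require $G(D\psi(x_0),u(x_0),x_0')\ge0$. If $x_0\in\Omega$ and $D\psi(x_0)\neq0$, we require
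$$\operatorname*{ess\,lim\,sup}_{x\to x_0}\Big[F(D^2\psi,x)+\frac{f+N|D\psi|}{\sigma(|D\psi|)}\Big]\ge0 .$$
The symmetric conditions are required at local minima.

Equation (1.1) implies the first line of (1.3) with $\sigma(t)=\min\{1,t^\beta\}$ and source $|f|$. Admissible boundary conditions include the following, with $C^{\alpha_0}$ coefficients.

- **Linear conditions** $b\cdot Du+cu=g$, near any point $x_0$ where $\Omega$ is a Lipschitz epigraph in the direction $b(x_0)$. Taking $e_n$ along $b(x_0)$ and localizing makes $\mu$ as small as we wish, so $L$ is unrestricted.
- **Bellman conditions** $\sup_i(b_i\cdot Du+c_iu-g_i)=0$, with $b_i=(b_i',1)$ and $|b_i'|\le\mu$.
- **Capillary-type conditions** $u_{x_n}=c(x')\sqrt{1+|Du|^2}$, with $\sup|c|<(1+L^2)^{-1/2}$.

### 1.3. Results

Call a nondecreasing function $\omega:(0,1]\to(0,1]$ **$a$-admissible** if $\omega(0+)=0$, $\omega(1)=1$, and
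$$\omega(r)r^{-a}\ \text{ is nonincreasing},\qquad \omega(r)\,\sigma(\omega(r))\ge r^\tau .\tag{1.4}$$
Such functions exist for every $\sigma$ and every $a>0$. Indeed, define $\omega_0$ by $\omega_0(r)\sigma(\omega_0(r))=r^\tau$ and take
$$\omega(r)=\sup_{0<s\le1}\min\{1,(r/s)^a\}\,\omega_0(s).$$

**Theorem A.** *There are $\bar\alpha=\bar\alpha(n,\lambda,\Lambda,L,\mu)\in(0,1)$ and $L_0=L_0(n,\lambda,\Lambda,L,\mu,q)>0$ with the following property. Assume one of:*

1. *for each $(z,x')$, the function $h(\cdot,z,x')$ is convex or concave;*
2. *$\operatorname{Lip}\varphi\le L_0$.*

*Let $0<a\le\min\{\bar\alpha,\alpha_0,\tau\}$ and let $\omega$ be $a$-admissible. Then every solution of (1.3) belongs to $C^1(\overline\Omega\cap B_{1/2})$, satisfies the boundary condition pointwise there, and obeys*
$$|Du(x)|\le C,\qquad |Du(x)-Du(y)|\le C\,\omega(|x-y|)\qquad(x,y\in\overline\Omega\cap B_{1/2}).\tag{1.5}$$
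*The constant $C$ depends only on $n,\lambda,\Lambda,L,\mu,q,N,\alpha_0,\omega_F,a,\omega$.*

Two exponents enter the sharp statement.

**The interior exponent** $\alpha_F$ is the supremum of those $s\in(0,1)$ for which
$$\|v\|_{C^{1,s}(B_{1/2})}\le C_s\|v\|_{L^\infty(B_1)}\tag{1.6}$$
holds for all $x_0$ and all solutions of $F(D^2v,x_0)=0$ in $B_1$. It is always positive, and it equals $1$ if $F$ is convex or concave [8].

**The cone exponent.** For $\theta\in(0,\pi/2]$ let $\Gamma_\theta=\{x_n\ge-|x|\cos\theta\}$. Let $\kappa(\theta)$ be the supremum of those $s\in(0,1)$ for which there is an $s$-homogeneous function $\Psi$ that is $C^2$ near $\Gamma_\theta\setminus\{0\}$ and satisfies there
$$\Psi>0,\qquad \mathcal M^+(D^2\Psi)<0.\tag{1.7}$$
By Lemma 2.1, $\kappa(\theta)>0$, and $\kappa(\theta)\to1=\kappa(\pi/2)$ as $\theta\to\pi/2$.

We say that $\Omega$ has *exterior $\theta$-cones in $U$* if every point of $\partial\Omega\cap U$ is the vertex of an open circular cone of half-angle $\theta$ that misses $\Omega\cap U$. This always holds with $\theta=\operatorname{arccot}L$.

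**Theorem B.** *Assume 1 or 2 of Theorem A, and let $\Omega$ have exterior $\theta$-cones in $B_1$. Assume that $D_{p'}h$ exists and is continuous in $p'$, uniformly for $p'$ in bounded sets and for all $(z,x')$. Then (1.5) holds for every $a$-admissible $\omega$ whenever*
$$0<a\le\min\{\alpha_0,\tau\},\qquad a<\min\{\alpha_F,\kappa(\theta)\}.$$
*The constant now depends also on $\theta$, on the constants in (1.6), and on the moduli of continuity of $D_{p'}h$.*

For $\sigma(t)=\min\{1,t^\beta\}$, the function $r^\alpha$ is $\alpha$-admissible when $\alpha(1+\beta)\le\tau$. This gives the following.

**Corollary C.** *Let $u$ solve (1.1) with $f\in L^q$, together with the boundary condition in (1.3). Under the hypotheses of Theorem A, $u\in C^{1,\alpha}(\overline\Omega\cap B_{1/2})$ with $\alpha=\min\{\bar\alpha,\alpha_0,\tau/(1+\beta)\}$. Under those of Theorem B, and in particular for linear conditions on any Lipschitz domain, this holds for all $\alpha>0$ with*
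$$\alpha\le\min\Big\{\alpha_0,\frac{1-n/q}{1+\beta}\Big\},\qquad \alpha<\min\{\alpha_F,\kappa(\theta)\}.$$
*On convex domains, and after localization on $C^1$ domains, the restriction involving $\kappa$ disappears.*

### 1.4. What is new

Compared with [3, 5, 6, 7, 15, 24], there are five improvements.

1. The domain is Lipschitz, with no smallness assumption, instead of $C^1$.
2. The boundary condition may be fully nonlinear and nonsmooth. To our knowledge, case 1 of Theorem A is new for Bellman boundary conditions even when $u$ is harmonic.
3. The exponent of the flat oblique problem is replaced by the *interior* exponent $\alpha_F$. Thus a $C^1$ or convex boundary causes no loss.
4. The source may be unbounded.
5. The degeneracy law is arbitrary. Neither power growth nor the Dini condition of [1] is needed.

The singular laws and Hamiltonians of [6, 15] also satisfy (1.3). As in [3], we take $F$ continuous in $x$; the small mean oscillation allowed in [15] is not considered. We do not know whether convexity of $h$ can be dropped on a general Lipschitz domain.

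Several ideas are borrowed. Improvement of flatness for a shifted equation, and removal of the degeneracy in the limit, come from [16]. Separating small and large gradients is in the spirit of [10]. Treating the oblique derivative as a solution of a Dirichlet problem is classical; compare [19]. So is combining the interior Harnack inequality with a boundary barrier; compare [17]. Proposition 3.3 follows the pattern of the Evans–Krylov theorem [8, Ch. 6]. The replacement argument in Lemma 3.4 is modelled on [13].

## 2. Preliminaries

A constant is *structural* if it depends only on $n,\lambda,\Lambda,L,\mu$. We write $w\in S$ if $w$ is continuous and $\mathcal M^-(D^2w)\le0\le\mathcal M^+(D^2w)$ in the viscosity sense.

We use the theorem on sums [11, Thm. 3.2] and the following facts, in which $F=F(X)$ is uniformly elliptic and $F(0)=0$.

- **(K1)** The class $S$ satisfies the interior Harnack inequality and interior Hölder estimates [8, Ch. 4].
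- **(K2)** If $u,v$ are continuous and $F(D^2u)\ge0\ge F(D^2v)$, then $\mathcal M^+(D^2(u-v))\ge0$ [8, Thm. 5.3].
- **(K3)** Solutions of $F(D^2v)=0$ satisfy (1.6) with some $s=\alpha_*(n,\lambda,\Lambda)>0$ [8, Cor. 5.7].
- **(K4)** The Dirichlet problem for $F(D^2v)=0$ with continuous data is uniquely solvable in balls and half-balls [12]. In a ball, the modulus of continuity of the solution is controlled by the data and by $n,\lambda,\Lambda$ [8, Prop. 4.14].
- **(K5)** Let $n<q<\infty$ and $f\in L^q(B_{2R})$. A Pucci equation with right side $f$ and zero boundary values has a strong solution $w\in W^{2,q}_{\rm loc}(B_{2R})\cap C(\overline B_{2R})$, and $\|w\|_{W^{2,q}(B_R)}\le C_R\|f\|_{L^q}$ [9, Cor. 3.10].
- **(K6)** Let $U\in S$ in a half-ball be continuous up to the boundary, and let $\bar x$ lie in the relative interior of the flat part. If the trace of $U$ differs from an affine function by $O(|x-\bar x|^2)$, then $U$ is differentiable at $\bar x$ [18].
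- **(K7)** Let $M\ge0$ be bounded on $[R,2R]$ and let $0\le\vartheta<1$. If $M(\varrho)\le\vartheta M(\varrho')+B/(\varrho'-\varrho)$ for all $\varrho<\varrho'$, then $M(R)\le C_\vartheta B/R$ [14, Lemma 6.1].

Barriers of the type (1.7) go back to Miller [22].

**Lemma 2.1.** *We have $\kappa(\theta)>0$, and $\kappa(\theta)\to1=\kappa(\pi/2)$ as $\theta\to\pi/2$.*

*Proof.* Put $t=x_n/|x|$ and $\Psi_0=2e^m-e^{-mt}$. On the unit sphere,
$$\mathcal M^+(D^2\Psi_0)\le me^{-mt}\big[\mathcal M^+(D^2t)-m\lambda(1-t^2)\big].$$
At $e_n$ we have $\mathcal M^+(D^2t)=-(n-1)\lambda$. Hence, for large $m$, the right side is negative on $\Gamma_\theta\cap\partial B_1$. Then $|x|^s\Psi_0$ satisfies (1.7) for small $s>0$.

Next fix $s<1$ and let $\rho=x_n+\eta|x|$ with $0<\eta<1$. Where $\rho>0$,
$$\mathcal M^+(D^2\rho^s)\le s\rho^{s-2}\big[2(n-1)\Lambda\eta-(1-s)\lambda(1-\eta)^2\big].$$
This is negative for small $\eta$. So $\rho^s$ satisfies (1.7) once $\cos\theta<\eta$. ∎

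### Model problems

A **model** is a triple $(\Omega,F,G)$ in which:

- $\Omega=\{x_n>\varphi(x')\}$ with $\operatorname{Lip}\varphi\le L$;
- $F=F(X)$ is $(\lambda,\Lambda)$-elliptic with $F(0)=0$;
- $G(p)=p_n-h(p')$ with $\operatorname{Lip}h\le\mu$.

With $G^\pm(p)=p_n\pm\mu|p'|$, we have
$$G^-(p-\tilde p)\le G(p)-G(\tilde p)\le G^+(p-\tilde p).$$

An upper semicontinuous function $v:\overline\Omega\to\mathbb R$ is a *subsolution* of the model if, whenever $\psi\in C^2$ touches $v$ from above at $x$, either $F(D^2\psi(x))\ge0$, or $x\in\partial\Omega$ and $G(D\psi(x))\ge0$. Supersolutions are defined symmetrically, and solutions are both.

Replacing $(v,F(X),G(p))$ by $(-v,-F(-X),-G(-p))$ exchanges subsolutions with supersolutions, and convex $G$ with concave $G$.

Put
$$d(x)=x_n-\varphi(x'),\qquad Q_r(y')=\{|x'-y'|\le r,\ 0\le d(x)\le r\},\qquad Q_r=Q_r(0).$$
Note that
$$d(x+tz)\ge d(x)+(1-L|z'|)t\qquad\text{for } z=(z',1),\ t\ge0.\tag{2.1}$$

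**Lemma 2.2.** *Let $v$ be a subsolution, $x_0\in\partial\Omega$ and $r,s>0$. If*
$$v(x)\le v(x_0)+p\cdot(x-x_0)+sr\quad\text{on }\overline\Omega\cap\partial B_r(x_0),$$
*then $G(p)\ge-Cs$, with $C$ structural. In particular, $G(D\psi(x_0))\ge0$ whenever $\psi$ touches $v$ from above at $x_0$ and is differentiable at $x_0$.*

*Proof.* Take $x_0=0$ and let $W(x)=-|x+e_n/4|^{-m}$. Choose $m\ge1$ so large that $\mathcal M^+(D^2W)<0$ away from the pole. The pole has distance at least $c(L)$ from $r^{-1}\overline\Omega$, so $|DW|\le C$ on that set. Also $W\ge W(0)+2$ on $\partial B_1$.

Therefore $v-p\cdot x-srW(x/r)$ attains its maximum over $\overline\Omega\cap\overline B_r$ at a point $\bar x\in B_r$. The interior alternative fails there, so $G(p+sDW(\bar x/r))\ge0$. For the last assertion, let $r\to0$ with $s=o(1)$. ∎

**Lemma 2.3.** *There is a structural $A>1$ with the following property. Let $w$ be a supersolution of $(\Omega,\mathcal M^-,G^-)$, with $w\in S$ in $\Omega$ and $w\ge0$ on $Q_{Ar}(y')$. Then, for $0<\eta\le1$,*
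$$\sup_{Q_r(y')\cap\{d\ge\eta r\}}w\le C_\eta\inf_{Q_r(y')}w,$$
*where $C_\eta$ depends only on $\eta$ and on structural constants.*

*Proof.* Normalize so that $r=1$, $y'=0$ and $\varphi(0)=0$. Fix $L'\in(L,1/\mu)$ and set
$$\rho=x_n-L'\sqrt{1+|x'|^2}+c_0,\qquad c_0=L+2L'+1.$$
Then $\rho\ge1$ on $Q_1$. Consider the compact sets
$$D=\overline\Omega\cap\{\rho\ge0,\ x_n\le H\},\qquad T=D\cap\{x_n=H\}.$$
On $T$ we have $d\ge H-L(H+c_0)/L'$. Fix $H$ so large that $d\ge1$ on $T$ and $Q_1\subset D$. Then fix $A$ with $D\subset Q_{A/2}$.

A chain of interior Harnack inequalities gives
$$w\ge m:=c_\eta\sup_{Q_1\cap\{d\ge\eta\}}w\quad\text{on }T.$$
We may assume $m>0$. Let $\psi=e^{k\rho}-1$. Since $|D\rho|\ge1$ and $|D^2\rho|\le L'$, we have $\mathcal M^-(D^2\psi)>0$ for a large structural $k$. Since $\mu L'<1$, we have $G^-(D\psi)>0$.

The function $w-m\psi/\max_D\psi$ is nonnegative on $T$ and on $D\cap\{\rho=0\}$. By the two strict inequalities, it cannot have a negative minimum elsewhere in $D$. Hence $w\ge cm$ on $Q_1$. ∎

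**Corollary 2.4.** *Let $\underline w\le\overline w$ be locally bounded and equal in $\Omega$. Let $\overline w$ be a subsolution of $(\Omega,\mathcal M^+,G^+)$, and $\underline w$ a supersolution of $(\Omega,\mathcal M^-,G^-)$. Put $O(r)=\sup_{Q_r(y')}\overline w-\inf_{Q_r(y')}\underline w$. Then*
$$O(r)\le C(r/R)^\gamma O(R)\qquad(r\le R),$$
*with structural $C$ and $\gamma>0$. In particular, $\overline w=\underline w$ on $\partial\Omega$.*

*Proof.* Apply Lemma 2.3 with $\eta=1$ to $\underline w-\inf_{Q_{Ar}(y')}\underline w$ and to $\sup_{Q_{Ar}(y')}\overline w-\overline w$. Adding the two inequalities at a point where $d=r$ gives $O(Ar)\le C\,(O(Ar)-O(r))$. Now iterate. ∎

## 3. Liouville theorems

Throughout this section $v$ solves a model, $0<a<1$, and
$$|v(x)|\le K(1+|x|)^{1+a}\quad\text{on }\overline\Omega.\tag{3.1}$$
After a translation, $0\in\partial\Omega$. By (K3), $v\in C^1(\Omega)$ and
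$$|Dv(x)|\le CK(1+|x|)^{1+a}/d(x).\tag{3.2}$$

**Lemma 3.1.** *Suppose that $\Omega$ has exterior $\theta$-cones in $\mathbb R^n$ and that $a<\kappa(\theta)$. Let $b=(b',1)$ with $|b'|\le\mu$, and let $g\in\mathbb R$. If $b\cdot p-g\le G(p)$ for all $p$, then $b\cdot Dv\le g$ in $\Omega$.*

*Proof.* Replace $v$ by $v-gx_n$. Then $F(D^2v)=0$ in $\Omega$. By Lemma 2.2 for supersolutions,
$$b\cdot D\psi(x)\le0\quad\text{whenever }\psi\in C^1\text{ touches }v\text{ from below at }x\in\partial\Omega.\tag{3.3}$$
Take $\Psi$ as in (1.7), of degree $s>a$. Fix $\eta>0$ and define
$$J(x,t)=\frac{v(x+tb)-v(x)-\eta}{t}\qquad(x\in\overline\Omega,\ t>0).$$
By local uniform continuity of $v$, the function $J$ is bounded above on bounded sets.

**Claim.** Let $x_0\in\partial\Omega$ and $r,M>0$. If $J\le M$ on $(\overline\Omega\cap\overline B_r(x_0))\times(0,r]$, then on the same set
$$J(x,t)\le CM\Big(\frac{|x-x_0|+t}{r}\Big)^s,\tag{3.4}$$
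where $C$ depends only on $\Psi$, $L$ and $\mu$.

To prove the claim, take $x_0=0$. Rotate $\Psi$ so that its cone $\Gamma$ contains $\overline\Omega$, and let $e$ be the image of $e_n$ under this rotation. By (2.1), $|x+tb|$ is comparable to $|x|+t$ for $x\in\overline\Omega$. Hence
$$I(x,t)=\int_0^t\Psi(x+t'b)\,dt'$$
is comparable to $t(|x|+t)^s$. For $B=C_1Mr^{-s}$ with $C_1$ large, the function
$$\Phi(x,t)=v(x+tb)-v(x)-\eta-BI(x,t),\qquad (x,t)\in(\overline\Omega\cap\overline B_r)\times[0,r],$$
is negative on the compact set where $t\in\{0,r\}$ or $|x|=r$. It suffices to show that $\Phi\le0$.

Suppose not. Replace $\Psi$ by $\Psi(\cdot+\iota e)$, which is $C^2$ and satisfies (1.7) on all of $\Gamma$, including the vertex. For small $\iota>0$, the new $\Phi$ has a positive maximum at some $(\bar x,\bar t)$ with $|\bar x|<r$ and $0<\bar t<r$.

If $\bar x\in\Omega$, then (K2), applied to $v(\cdot+\bar tb)-v$, gives $\mathcal M^+(D_x^2I(\bar x,\bar t))\ge0$. This contradicts (1.7), because $\mathcal M^+$ is sublinear.

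If $\bar x\in\partial\Omega$, put $t(x)=\bar t-(x_n-\bar x_n)$. Up to an additive constant,
$$\psi(x)=v(x+t(x)b)-BI(x,t(x))$$
touches $v$ from below at $\bar x$. It is $C^1$ near $\bar x$, since $\bar x+\bar tb\in\Omega$. The point $x+t(x)b$ stays fixed when $x$ moves in the direction $b$. Hence $b\cdot D\psi(\bar x)=B\Psi(\bar x+\iota e)>0$, which contradicts (3.3). This proves the claim.

Now let $R\ge1$. For $\varrho\in[R,2R]$, let $M(\varrho)$ be the supremum of $J^+$ on $Q_\varrho\times(0,R]$. Given $\varrho<\varrho'$, put $r=(\varrho'-\varrho)/(1+L)$, and let $(x,t)\in Q_\varrho\times(0,R]$. Fix a small $c>0$.

- If $d(x)+t\le cr$, the claim at $x_0=x-d(x)e_n$ gives $J(x,t)\le M(\varrho')/2$.
- Otherwise $t\ge cr/2$ or $d(x)\ge cr/2$. Then (3.1), or (3.2) with (2.1), gives $J(x,t)\le CR^{1+a}/r$.

By (K7), $M(R)\le CR^a$. Apply (3.4) with $x_0=0$ and $r=R/(1+L)$. For fixed $(x,t)$ and large $R$ we obtain
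$$J(x,t)\le CR^{a-s}(|x|+t)^s.$$
Let $R\to\infty$, and then $\eta\to0$. ∎

**Proposition 3.2 (affine $G$).** *Let $G$ be affine, let $\Omega$ have exterior $\theta$-cones in $\mathbb R^n$, and let $a<\kappa(\theta)$. If $F$ satisfies (1.6) for some $s>a$, then $v$ is affine.*

*Proof.* Write $G(p)=b\cdot p-g$. Lemma 3.1, applied to $v$ and to $-v$, shows that $v-gx_n$ is constant in the direction $b$. By (2.1), every line parallel to $b$ meets $\Omega$ in a half-line. Extend $v-gx_n$ to $\mathbb R^n$ as a constant along these lines.

The extension is locally a translate of $v-gx_n$, so it is an entire solution of $F=0$. It grows at most like $|x|^{1+a}$. Applying (1.6) in $B_R$ and letting $R\to\infty$ shows that it is affine. ∎

**Proposition 3.3 (convex $G$).** *There is a structural $a_1>0$ such that, if $G$ is convex or concave and $a<a_1$, then $v$ is affine.*

*Proof.* We may assume that $G$ is convex. We require $a_1\le\kappa(\operatorname{arccot}L)$. The function $G$ is the supremum of its supporting affine functions, and Lemma 3.1 applies to each of them. Hence
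$$G(Dv)\le0\quad\text{in }\Omega.\tag{3.5}$$

Fix $\mu<\mu_1<\mu_2<1/L$. Choose finitely many vectors $z_j=(z_j',1)$ with $|z_j'|\le\mu_2$, such that the convex hull of the $z_j'$ contains $\{|z'|\le\mu_1\}$. These vectors span $\mathbb R^n$, and $\min_jz_j\cdot\xi\le\xi_n-\mu_1|\xi'|$. Since $\mu_1>\mu$, it follows that for $s\ge0$,
$$\min_j z_j\cdot\xi\ge-s\quad\text{and}\quad G^-(\xi)\le s\qquad\Longrightarrow\qquad|\xi|\le Cs.\tag{3.6}$$

*Step 1: difference quotients are supersolutions.* For $t>0$ let $w=w_{j,t}=(v(\cdot+tz_j)-v)/t$. By (K2), $w\in S$ in $\Omega$.

Suppose $\psi$ touches $w$ from below at $x\in\partial\Omega$. The point $y=x+tz_j$ lies in $\Omega$, so $v(\cdot+tz_j)-t\psi$ is $C^1$ near $x$. It touches $v$ from above at $x$. Lemma 2.2 and (3.5) give
$$G\big(Dv(y)-tD\psi(x)\big)\ge0\ge G(Dv(y)).$$
Thus $G^-(D\psi(x))\le0$. So $w$ is a supersolution of $(\Omega,\mathcal M^-,G^-)$.

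*Step 2: gradient bound.* Let $t\le1\le R$, and put $M(\varrho)=\max_{Q_\varrho}w^-$ for $\varrho\in[R,2R]$. Given $\varrho<\varrho'$, let $r=(\varrho'-\varrho)/A$ and $x\in Q_\varrho$.

If $d(x)\ge r$, then $|w(x)|\le CKR^{1+a}/r$ by (3.2). If $d(x)<r$, apply Lemma 2.3 to $w+M(\varrho')$, which is nonnegative on $Q_{Ar}(x')\subset Q_{\varrho'}$. This gives
$$w(x)+M(\varrho')\ge c\big(M(\varrho')-CKR^{1+a}/r\big).$$
Hence $M(\varrho)\le(1-c)M(\varrho')+CKR^{1+a}/r$. By (K7), $M(R)\le CKR^a$, uniformly in $t$.

Letting $t\to0$ gives $z_j\cdot Dv\ge-CKR^a$ on $Q_R\cap\Omega$. Also $G^-(Dv)\le-G(0)$ by (3.5). So (3.6) yields
$$|Dv|\le C(K+|G(0)|)R^a\quad\text{on }Q_R\cap\Omega.\tag{3.7}$$

*Step 3: decay of oscillation.* The constants in this step are structural, apart from the indicated dependence on $\eta$. Set
$$m_j(r)=\inf_{Q_r\cap\Omega}z_j\cdot Dv,\qquad O(r)=\sum_j\operatorname*{osc}_{Q_r\cap\Omega}z_j\cdot Dv .$$
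These are finite by (3.7). Fix $r>0$, and put $\delta=O(2Ar)-O(r)$ and $p=Dv(re_n)$.

For small $t$, the function $w_{j,t}-m_j(2Ar)$ is nonnegative on $Q_{Ar}$. Apply Lemma 2.3 to it and let $t\to0$. On $Q_r\cap\{d\ge\eta r\}$ we get
$$0\le z_j\cdot Dv-m_j(2Ar)\le C_\eta\big(m_j(r)-m_j(2Ar)\big)\le C_\eta\delta.\tag{3.8}$$
In particular, $|Dv-p|\le C_\eta\delta$ on this set.

Any two points of this set can be joined within it by a curve of length at most $Cr$. Every other point of $Q_r$ is joined to it by a vertical segment of length at most $\eta r$, along which $|Dv-p|\le C\,O(r)$. Therefore
$$\operatorname*{osc}_{Q_r}(v-p\cdot x)\le\big(C_\eta\delta+C\eta\,O(r)\big)r.$$
Lemma 2.2, at the origin with radius $r/(1+L)$, now gives
$$-G(p)\le C_\eta\delta+C\eta\,O(r).$$

Let $x\in Q_r\cap\Omega$ and $\xi=Dv(x)-p$. By (3.5), $G^-(\xi)\le-G(p)$. By (3.8) at the point $re_n$,
$$z_j\cdot\xi\ge m_j(2Ar)-z_j\cdot p\ge-C_\eta\delta\quad\text{for all }j.$$
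So (3.6) gives $O(r)\le C_\eta\delta+C\eta\,O(r)$.

Fix $\eta$ with $C\eta\le1/2$. Then $O(r)\le C\,(O(2Ar)-O(r))$, which means $O(r)\le\vartheta\,O(2Ar)$ for a structural $\vartheta<1$. Choose $a_1$ so that also $\vartheta(2A)^{a_1}\le1$. Iterating and using (3.7) gives $O(r)=0$ for every $r$. ∎

We now turn to general $G$ in a half-space.

**Lemma 3.4.** *If $u,v$ solve the same model with $\Omega=\{x_n>0\}$, then $u-v$ is a subsolution of $(\Omega,\mathcal M^+,G^+)$.*

*Proof.* At interior points this is (K2). Suppose it fails at a boundary point, say $0$. Then there are $r>0$ and $\psi\in C^2$ such that $u-v-\psi$ has a strict maximum over $\overline{B_r^+}$ at $0$, while $\mathcal M^+(D^2\psi)<0$ and $G^+(D\psi)<0$ on $\overline{B_r^+}$.

With $z$ ranging over $\{z_n=0,\ |z|\le1\}$, put
$$u^\epsilon(x)=\max_z\big[u(x+z)-|z|^2/\epsilon\big],\qquad v_\epsilon(x)=\min_z\big[v(x+z)+|z|^2/\epsilon\big].$$
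These are a continuous subsolution and a continuous supersolution of the model. They converge locally uniformly to $u$ and $v$.

Let $U,V$ solve $F=0$ in $B_r^+$ with boundary values $u^\epsilon,v_\epsilon$. Then $U\ge u^\epsilon$ and $V\le v_\epsilon$. By (K2), the maximum of $U-V-\psi$ is attained at some $\bar x\in\partial B_r^+$. For small $\epsilon$, the point $\bar x$ lies on the flat part, near $0$.

For small $\epsilon$ the optimal $z$ satisfy $|z|<1$. So at $\bar x$ the trace of $u^\epsilon$ is touched from below by a paraboloid, and the trace of $v_\epsilon$ is touched from above by a paraboloid. Since $u^\epsilon-v_\epsilon-\psi$ is maximal on the flat part at $\bar x$, each trace lies between two $C^2$ functions that agree at $\bar x$. By (K6), $U$ and $V$ are differentiable at $\bar x$.

Lemma 2.2 gives $G(DU(\bar x))\ge0\ge G(DV(\bar x))$. Maximality gives $D(U-V)(\bar x)=D\psi(\bar x)-te_n$ with $t\ge0$. Hence
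$$0\le G^+(D(U-V)(\bar x))\le G^+(D\psi(\bar x))<0,$$
a contradiction. ∎

**Proposition 3.5 (half-space).** *There is a structural $a_2>0$ such that, if $\Omega=\{x_n>0\}$ and $a<a_2$, then $v$ is affine.*

*Proof.* For horizontal $z$, let $\delta_zv=v(\cdot+z)-v$. By Lemma 3.4, Corollary 2.4 applies to $\delta_zv$ at every boundary point. Together with (K1), this gives
$$[\delta_zv]_{C^\gamma(Q_{2R})}\le CR^{-\gamma}\sup_{Q_{4R}}|\delta_zv|\tag{3.9}$$
for a structural $\gamma\in(0,1)$, which we take irrational. Set $a_2=\gamma$.

Let $P(s)$ be the statement that
$$\sup_{Q_R}|\delta_zv|\le C(|z|/R)^sR^{1+a}\quad\text{whenever }R\ge\max\{1,|z|\}.$$
By (3.1), $P(0)$ holds. If $P(s)$ holds, then (3.9) gives $|\delta_z^2v|\le C(|z|/R)^{s+\gamma}R^{1+a}$ on $Q_R$. Choose $m$ with $R/2<2^m|z|\le R$, and use the identity
$$\delta_zv=2^{-m}\delta_{2^mz}v-\sum_{j=0}^{m-1}2^{-j-1}\delta^2_{2^jz}v.$$
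This yields $P(\min\{1,s+\gamma\})$, provided $s+\gamma\ne1$. After finitely many steps we reach $P(1)$.

Since $a<\gamma$, letting $R\to\infty$ in (3.9) shows that each $\delta_zv$ is constant. This constant is additive and continuous in $z$, hence linear. So $v=p'\cdot x'+v_0(x_n)$, and the equation forces $v_0$ to be affine. ∎

We now fix
$$\bar\alpha=\tfrac12\min\{\alpha_*,a_1,a_2\}.$$

## 4. Compactness

Let $(\Omega,F,G)$ be a model with $0\in\overline\Omega$. A function $v\in C(\overline\Omega\cap B_{1/\varepsilon})$ is an **$\varepsilon$-solution** if there are $\zeta\in\mathbb R^n$ and $f\ge0$, with $\|f\|_{L^q(\Omega\cap B_{1/\varepsilon})}\le\varepsilon$, such that
$$\begin{aligned}|F(D^2v)|&\le f+\varepsilon(|Dv|+|D^2v|)&&\text{in }\Omega\cap B_{1/\varepsilon},\text{ where }|Dv-\zeta|>\varepsilon(1+|\zeta|),\\ |G(Dv)|&\le\varepsilon&&\text{on }\partial\Omega\cap B_{1/\varepsilon},\text{ where }|Dv|\le1/\varepsilon.\end{aligned}$$
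These conditions are read as in (1.3). The lower bounds apply to test functions touching from above, and the upper bounds to those touching from below. The restrictions refer to the gradient of the test function at the contact point. No bound on $\zeta$ or on $G(0)$ is assumed.

**Lemma 4.1.** *Let $v_k$ be $\varepsilon_k$-solutions of models $(\Omega_k,F_k,G_k)$, with $\varepsilon_k\to0$. Suppose they satisfy (3.1) on their domains, with fixed $K$ and $a$. Then, along a subsequence, $F_k\to F$ locally uniformly and one of the following holds.*

- *$\varphi_k\to-\infty$ locally uniformly, and $v_k$ converges to an entire solution $v$ of $F(D^2v)=0$.*
- *$\varphi_k\to\varphi$ and $G_k\to G$ locally uniformly, and $v_k$ converges to a solution $v$ of the model $(\Omega,F,G)$.*

*Here convergence means that $v_k(x_k)\to v(x)$ whenever $\overline\Omega_k\ni x_k\to x$.*

*Proof.* After passing to a subsequence, $F_k\to F$, $G_k-G_k(0)\to G_0$, and $G_k(0)\to c\in[-\infty,\infty]$. Since $\varphi_k(0)\le0$, we may also assume that $\varphi_k\to\varphi$ or $\varphi_k\to-\infty$. In the latter case put $\Omega=\mathbb R^n$.

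*Step 1: removing the source.* Let $\mathcal P$ be the maximal Pucci operator with constants $\lambda/2$ and $2\Lambda$. Extend $f_k$ by zero. If $R_k\to\infty$ slowly enough, there are test functions $w_k\ge0$ on $B_{R_k}$ with
$$\mathcal P(D^2w_k)\le-f_k\ \text{ a.e.},\qquad\|w_k\|_{C^1(B_{R_k})}\to0.$$
For $q<\infty$ this follows from (K5), the maximum principle and the Sobolev embedding. For $q=\infty$ take $w_k=\varepsilon_k(R_k^2-|x|^2)/(n\lambda)$.

Put $v_k^\pm=v_k\pm w_k$. For large $k$, the operator $\hat F_k(X)=F_k(X)+\varepsilon_k|X|$ satisfies $\hat F_k(X+Y)\le\hat F_k(X)+\mathcal P(Y)$. Suppose $\psi\in C^2$ touches $v_k^-$ from above at $x$, and use $\psi+w_k$ as a test function for $v_k$. After replacing $\varepsilon_k$ by a larger null sequence, we obtain for $x\in B_{1/\varepsilon_k}$:
$$F_k(D^2\psi)\ge-\varepsilon_k(1+|D\psi|+|D^2\psi|)\quad\text{if }x\in\Omega_k\text{ and }|D\psi-\zeta_k|>\varepsilon_k(1+|\zeta_k|),\tag{4.1}$$
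$$G_k(D\psi)\ge-\varepsilon_k\quad\text{if }x\in\partial\Omega_k\text{ and }|D\psi|\le1/\varepsilon_k.\tag{4.2}$$
The symmetric statements hold for $v_k^+$ touched from below.

*Step 2: interior equicontinuity.* We use the Ishii–Lions method, with a modulus whose slope jumps over $|\zeta_k|$.

Let $\overline B_r(y_0)\subset\Omega$ with $r\le1$. For large $k$ we have $|v_k^\pm|\le B$ on this ball, with $B$ independent of $k$. Put $M=2B/r^2$. For a large constant $H$, let
$$\chi(s)=\min\{4H\sqrt s,\ H\sqrt s+3H^2/|\zeta_k|\},$$
where the second entry is $+\infty$ if $\zeta_k=0$. We claim that for large $k$, and all $x,y\in\overline B_r(y_0)$,
$$v_k^-(x)-v_k^+(y)-\chi(|x-y|)-M|x-y_0|^2-M|y-y_0|^2\le0.\tag{4.3}$$

Otherwise there is a positive maximum at some $(\bar x,\bar y)$. Both points are interior, by the choice of $M$. Also $s=|\bar x-\bar y|>0$, because $v_k^-\le v_k^+$. The maximum persists if we replace $\chi$ by a branch $H'\sqrt{\,\cdot\,}+\text{const}$ that is active at $s$, where $H'\in\{H,4H\}$.

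Put $e=(\bar x-\bar y)/s$, $T=H's^{-3/2}$ and $p=\frac12Tse$. On the first branch $|p|\ge2|\zeta_k|$, and on the second $|p|\le|\zeta_k|/2$. In both cases
$$|p-\zeta_k|\ge(|p|+|\zeta_k|)/3.$$
The test gradients at $\bar x$ and $\bar y$ differ from $p$ by at most $2Mr$, and $|p|\ge H/3$. So for large $H$ both lie at distance at least $(1+|\zeta_k|)/3$ from $\zeta_k$. Hence (4.1) and its counterpart apply, also to limiting jets.

The Hessian $Z$ of $H'|z|^{1/2}$ at $z=se$ has eigenvalue $-T/4$ along $e$, and eigenvalue $T/2$ on $e^\perp$. The theorem on sums, with parameter $1/T$, gives limiting jets of $v_k^-$ and $v_k^+$ with matrices $X+2MI$ and $Y-2MI$, where $|X|+|Y|\le CT$ and
$$\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\begin{pmatrix}\hat Z&-\hat Z\\-\hat Z&\hat Z\end{pmatrix},\qquad\hat Z=Z+2Z^2/T.$$
Thus $X\le Y$ and $(X-Y)e\cdot e\le4\hat Ze\cdot e=-T/2$. It follows that $\mathcal M^+(X-Y)\le-\lambda T/2$. Subtracting the two viscosity inequalities gives
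$$0\le-\lambda T/2+CM+C\varepsilon_k(1+M+T).$$
Since $T\ge H/3$, this is false when $H$ is large, independently of $k$, and $k$ is large. This proves (4.3).

Taking $y=y_0$ in (4.3) gives $v_k(x)-v_k(y_0)\le C|x-y_0|^{1/2}+o(1)$, uniformly for $y_0$ in compact subsets of $\Omega$. So a subsequence of $v_k$ converges locally uniformly in $\Omega$.

For $x\in\overline\Omega$, let $\overline v(x)$ and $\underline v(x)$ be the upper and lower limits of $v_k(y)$ as $k\to\infty$ and $\overline\Omega_k\ni y\to x$. These two functions agree in $\Omega$.

*Step 3: the limit equation.* We claim that $\overline v$ is a subsolution of $(\Omega,F,G_0+c')$ for every real $c'\ge c$. The argument at interior points does not involve $c'$, so it gives $F(D^2\overline v)\ge0$ in $\Omega$ in all cases.

If the claim fails, there are a quadratic polynomial $\psi$ and a ball $B_r(x_0)$ such that:

- $\overline v-\psi$ has a strict maximum over $\overline\Omega\cap\overline B_r(x_0)$ at $x_0$;
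- $F(D^2\psi)<0$;
- either $\overline B_r(x_0)\subset\Omega$, or $G_0(D\psi)+c'<0$ on $\overline B_r(x_0)$.

Since $F(D^2\psi)<0$, there are a unit vector $e$ and $\nu>0$ with $D^2\psi\,e=-\nu e$. Fix a small $t>0$. Along a subsequence realizing $\overline v(x_0)$, the functions
$$v_k^--\psi\qquad\text{and}\qquad v_k^--\psi-te\cdot x$$
attain their maxima over $\overline\Omega_k\cap\overline B_r(x_0)$ at points $x_k$ and $y_k$ of the open ball. Adding the two maximality inequalities gives $e\cdot(y_k-x_k)\le0$.

For large $k$, neither point lies on $\partial\Omega_k$, by the third property and (4.2). The inequality in (4.1) fails at both points. So both test gradients lie within $\varepsilon_k(1+|\zeta_k|)$ of $\zeta_k$. These gradients are bounded, hence $\zeta_k$ is bounded along the subsequence, and the difference of the gradients tends to zero. However,
$$e\cdot\big(D\psi(y_k)+te-D\psi(x_k)\big)=t-\nu\,e\cdot(y_k-x_k)\ge t.$$
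This contradiction proves the claim. Symmetrically, $\underline v$ is a supersolution for every real $c'\le c$. If $\Omega=\mathbb R^n$, the proof is complete.

*Step 4: the boundary.* If $c=-\infty$, then $\overline v$ is a subsolution for every real $c'$. But $\overline v$ is locally bounded, so Lemma 2.2 with $p=0$ bounds $c'$ from below. Thus $c\ne-\infty$, and likewise $c\neq+\infty$.

Put $G=G_0+c$. Since $G(-ce_n)=0$, Corollary 2.4 applies to $\overline v+cx_n$ and $\underline v+cx_n$. Hence $\overline v=\underline v$ on $\overline\Omega$, which gives the stated convergence. ∎

**Proposition 4.2.** *Consider either of the following classes of models, with the indicated exponent $a_*$.*

- **(I)** *$a_*=\bar\alpha$. The function $G$ is convex or concave, or $\operatorname{Lip}\varphi\le\varepsilon$.*
- **(II)** *$0<a_*<\min\{\alpha_F,\kappa(\theta)\}$. The function $G$ is affine, and $\Omega$ has exterior $\theta$-cones in $B_{1/\varepsilon}$. The operator is $X\mapsto t^{-1}F(tX,x_0)$ for some $t>0$ and some $x_0$, where $F$ is the operator in (1.3).*

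*For every $K$ there is $\varepsilon>0$ with the following property. If $v$ is an $\varepsilon$-solution of such a model and $|v|\le K(1+|x|)^{1+a_*}$, then there is an affine function $\ell$ with*
$$|v-\ell|\le\tfrac14\ \text{ on }\overline\Omega\cap B_1,\qquad\text{and}\qquad|G(D\ell)|\le1\ \text{ if }0\in\partial\Omega.$$

*Proof.* Suppose there are counterexamples with $\varepsilon_k\to0$, and apply Lemma 4.1. It suffices to show that the limit $v$ is affine. Indeed, when a boundary is present, Lemma 2.2 then gives $G(Dv)=0$. So $\ell=v$ works for large $k$.

In class (I), the limit is an entire solution, or has convex or concave $G$, or lives on a horizontal half-space. Apply (K3), Proposition 3.3 or Proposition 3.5, respectively.

In class (II), fix $s\in(a_*,\alpha_F)$. All the $F_k$ satisfy (1.6) with the same constant, and so does their limit. To see this, take a solution of the limit equation and solve $F_k=0$ in a slightly smaller ball with its boundary values. By (K4) and stability, these solutions converge to the given one.

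The exterior cones also pass to the limit, by compactness of their axes. Apply Proposition 3.2, or apply (1.6) directly if $\Omega=\mathbb R^n$. ∎

## 5. Proofs of Theorems A and B

For Theorem A we use class (I). For Theorem B we use class (II) with $a_*=a$. In both cases $a\le a_*$.

Let $K=K(L,a_*)$ be the constant in (5.6) below, and let $\varepsilon<1$ be given by Proposition 4.2. Define $L_0$ to be this $\varepsilon$ for class (I).

Fix $x_0\in\overline\Omega\cap B_{1/2}$. Suppose we have $r_0\in(0,1]$, $\eta_0>0$ and an affine function $\ell_0$ with slope $p_0$ such that, with $E=\eta_0/\omega(r_0)$,
$$|u-\ell_0|\le\delta r_0\eta_0\ \text{ on }\overline\Omega\cap B_{r_0}(x_0),\qquad P:=1+|p_0|+\eta_0\le\delta E.\tag{5.1}$$
Here $\delta\le\min\{\varepsilon,1/4\}$ is a small constant, chosen below, that depends only on the data. Note that $E\ge1/\delta$ and $r_0\le\omega(r_0)\le\delta$.

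For Theorem B we assume in addition that $|p_0|\le C_*$ for a given constant $C_*$, and that $\eta_0\le\eta_*$, where $\eta_*$ is chosen below. We verify these starting conditions in Step 4.

**Step 1: the scheme.** Let $r_k=2^{-k}r_0$. We construct affine functions $\ell_k$, with slopes $p_k$, such that
$$|u-\ell_k|\le r_k\eta_k\quad\text{on }\overline\Omega\cap B_{r_k}(x_0).\tag{5.2}$$
The numbers $\eta_k$ will satisfy $2^{-a}\eta_k\le\eta_{k+1}\le\eta_k$.

The set $\Omega\cap B_r(x_0)$ contains a ball of radius $c(L)r$. So (5.2) for the indices $j$ and $j+1$ implies
$$|p_{j+1}-p_j|\le C_0\eta_j,\qquad|\ell_{j+1}(x_0)-\ell_j(x_0)|\le C_0r_j\eta_j,\tag{5.3}$$
with $C_0=C_0(L)$.

Put $D=1+C_0/(1-2^{-a})$. Let $m\le\infty$ be the first index with $|p_m|\ge DE\omega(r_m)$, and let $k^*=\min\{k,m\}$. Define
$$\eta_k=E\,\omega(r_{k^*})\,(r_k/r_{k^*})^a .$$
This number depends only on $p_0,\dots,p_{k-1}$, so the definition is not circular. Thus $\eta_k$ follows $\omega$ while the slope is small, and decays geometrically afterwards.

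Put $\sigma_k=\sigma(\omega(r_{k^*}))$. From (1.4) and $a\le\tau$ we get
$$Er_k^a\le\eta_k\le E\omega(r_k),\qquad\eta_k\sigma_k\ge Er_k^\tau.\tag{5.4}$$

Suppose (5.2) holds up to the index $k$. If $k\ge m$, summing (5.3) gives $|p_k-p_m|\le(D-1)\eta_m$, so $|p_k|\ge\eta_m$. We conclude that
$$\eta_k+|p_k|\ge\eta_{k^*},\qquad|p_j-p_i|\le C_1\eta_i\quad(i\le j\le k),\tag{5.5}$$
with $C_1=C_1(L,a)$. For $i\ge m$, the second estimate is a geometric sum. For $i<m$, use three bounds: $|p_j|\le D\eta_i$ for $i\le j<m$; $|p_m|\le(D+C_0)\eta_i$; and the geometric sum after $m$.

In particular $|p_k|\le CP$. No summability of the sequence $\omega(r_k)$ has been used.

**Step 2: the induction.** Choose $k_0$ with $2^{k_0}\ge1/\varepsilon$, and require $\delta\le4^{-k_0}$. Then (5.2) holds for $k\le k_0$ with $\ell_k=\ell_0$.

Assume (5.2) holds up to some $k\ge k_0$. Set
$$v(y)=\frac{(u-\ell_k)(x_0+r_ky)}{r_k\eta_k},\qquad\tilde\Omega=\frac{\Omega-x_0}{r_k},\qquad\zeta=-\frac{p_k}{\eta_k},$$
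$$\tilde F(X)=\frac{r_k}{\eta_k}F\Big(\frac{\eta_k}{r_k}X,x_0\Big),\qquad\tilde G(\xi)=\frac{G(p_k+\eta_k\xi,u(x_0),x_0')}{\eta_k}.$$
Then $(\tilde\Omega,\tilde F,\tilde G)$ is a model.

For $j\le k$, (5.2) and (5.3) give $|u-\ell_k|\le Cr_j\sum_{i=j}^k\eta_i$ on $\overline\Omega\cap B_{r_j}(x_0)$. Since $\eta_i\le2^{a_*(k-i)}\eta_k$, it follows that
$$|v(y)|\le K(1+|y|)^{1+a_*}\quad\text{for }|y|<2^k,\qquad K=K(L,a_*).\tag{5.6}$$
We check that $v$ is an $\varepsilon$-solution. Derivatives below are those of test functions.

*The equation.* We have $Du=\eta_k(Dv-\zeta)$. If $|Dv-\zeta|>\varepsilon(1+|\zeta|)$, then (5.5) gives
$$|Du|>\varepsilon(\eta_k+|p_k|)\ge\varepsilon E\omega(r_{k^*})\ge\omega(r_{k^*}).$$
So $\sigma(|Du|)\ge\sigma_k$. By (5.4), $r_k/(\eta_k\sigma_k)\le r_k^{n/q}/E$. Therefore
$$|\tilde F(D^2v)|\le\omega_F(r_0)|D^2v|+\frac{N\eta_k}{E}|Dv|+\tilde f,\qquad\tilde f(y)=\frac{r_k^{n/q}}{E}\big(f(x_0+r_ky)+N|p_k|\big).$$
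Here $\omega_F(r_0)\le\omega_F(\delta)$ and $N\eta_k/E\le N\delta$. Also
$$\|\tilde f\|_{L^q(\tilde\Omega\cap B_{1/\varepsilon})}\le C_\varepsilon P/E\le C_\varepsilon\delta.$$
All three quantities are at most $\varepsilon$ if $\delta$ is small.

*The boundary condition.* For $|x-x_0|<r_k/\varepsilon$, (5.6) gives $|u(x)-u(x_0)|\le C_\varepsilon Pr_k$. By (1.2), (5.4) and $a\le\alpha_0$, at boundary points where $|Dv|\le1/\varepsilon$ we have
$$|\tilde G(Dv)|\le\frac{C_\varepsilon Pr_k^{\alpha_0}}{\eta_k}\le C_\varepsilon\delta\le\frac\varepsilon2,$$
if $\delta$ is small. This fixes $\delta$.

For Theorem A, the model belongs to class (I).

For Theorem B, take $\eta_*\le\varepsilon$. By (5.5), the vectors $p_k+\eta_k\xi$ with $|\xi|\le1/\varepsilon$ lie in the ball of radius $C_*+C_1+1$. The derivative $D_pG$ is uniformly continuous there. So we can fix $\eta_*$ so small that
$$|\tilde G(\xi)-\tilde G(0)-D\tilde G(0)\cdot\xi|\le\varepsilon/2\qquad\text{for }|\xi|\le1/\varepsilon.$$
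Replacing $\tilde G$ by its affine part makes $v$ an $\varepsilon$-solution of a model in class (II).

In both cases Proposition 4.2 provides an affine function $\ell$. Put
$$\ell_{k+1}(x)=\ell_k(x)+r_k\eta_k\,\ell\big((x-x_0)/r_k\big).$$
Since $r_k\eta_k/4\le r_{k+1}\eta_{k+1}$, the estimate (5.2) holds for $k+1$.

**Step 3: consequences.** By (5.4) and (5.5), $p_k$ converges to some $p$, with $|p-p_k|\le C_1\eta_k$. Then (5.2) gives
$$|u(x)-u(x_0)-p\cdot(x-x_0)|\le CE\,|x-x_0|\,\omega(|x-x_0|)\quad\text{on }\overline\Omega\cap B_{r_0}(x_0).\tag{5.7}$$
Thus $u$ is differentiable at $x_0$, with $Du(x_0)=p$ and $|p|\le CP$.

In the setting of Theorem A, let $x_0\in\partial\Omega$. Proposition 4.2 also gives $|G(p_{k+1},u(x_0),x_0')|\le\eta_k\to0$. So the boundary condition holds pointwise.

Suppose (5.7) holds, with the same $r_0$ and $E$, at two points $x_0,x_1$ at distance $r<r_0/2$. Compare the two expansions on a ball of radius $cr$ inside $\Omega\cap B_r(x_0)$. Since $\omega(2r)\le2\omega(r)$, this gives
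$$|Du(x_0)-Du(x_1)|\le CE\,\omega(r).$$
For $r\ge r_0/2$, use the bound on $|Du|$. Hence (1.5) follows once the starting conditions are verified with $r_0$ and $\eta_0$ depending only on the data.

**Step 4: starting the iteration.** For Theorem A, take $\ell_0=0$. Choose $r_0$ with $\omega(r_0)\le\delta/2$, and put $\eta_0=N/(\delta r_0)\ge1$. Then $|u|\le\delta r_0\eta_0$ and $P\le2\eta_0\le\delta E$. So (5.1) holds, and Theorem A is proved.

For Theorem B, first apply Theorem A with any modulus $\omega_1$ admissible there. Let $\ell_0$ be the first-order Taylor polynomial of $u$ at $x_0$. Then $|p_0|\le C_*$, and (5.7) gives
$$|u-\ell_0|\le Cr\,\omega_1(r)\quad\text{on }\overline\Omega\cap B_r(x_0)$$
for small $r$, with constants depending only on the data. Put $\eta_0=\eta_*$. Choose $r_0$ so small that this estimate applies and
$$C\omega_1(r_0)\le\delta\eta_*,\qquad\omega(r_0)(2+C_*)\le\delta\eta_*.$$
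Then (5.1) holds, and Theorem B is proved. ∎

## 6. Sharpness

A $C^1$ function that satisfies the boundary condition pointwise also satisfies it in the viscosity sense. Indeed, if $\psi$ touches $u$ from above at a boundary point, then $\xi=D(\psi-u)$ satisfies $\xi_n\ge|\xi'|/L$ there. Hence $G^-(\xi)\ge0$. Touching from below is symmetric.

In the first three examples $F=\Delta$, and the boundary condition is $u_{x_n}=g$.

**The cone exponent.** Let $n=2$, $\lambda=\Lambda=1$ and $\Omega=\{x_2>-L|x_1|\}$. This sector has opening $\Theta=\pi+2\arctan L$, and $\theta=\operatorname{arccot}L$. Write $z=x_2+ix_1=re^{it}$, where $|t|<\Theta/2$, and put $k=\pi/\Theta$. The functions $r^s\cos(s't)$ with $s<s'<k$ show that $\kappa(\theta)\ge k$.

The harmonic function $\operatorname{Re}z^{1+k}$ solves (1.1) with $f=0$ and $g=0$. It is $C^{1,k}$ and no better. By Theorem B, $\kappa(\theta)=k$, and this threshold cannot be raised.

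The endpoint can also fail. Let $u=\operatorname{Re}H$ with $H'(z)=z^k\log z$. Then $g=-\frac\Theta2r^k\in C^k(\partial\Omega)$. However, $Du(0)=0$ and $|Du|\ge r^k|\log r|$. So the strict inequality $\alpha<\kappa(\theta)$ is needed.

**The source exponent.** In the half-space, let $u=|x|^{1+s}$ with $0<s<1$. Then $g=0$ and
$$|Du|^\beta\Delta u=c|x|^{s(1+\beta)-1}.$$
The right side belongs to $L^q(B_1)$ whenever $s>\tau/(1+\beta)$. So the bound $\alpha\le\tau/(1+\beta)$ cannot be improved.

**The modulus for general $\sigma$.** Let $q=\infty$. In the half-space take $u=U(x_1)$, where $U'$ is odd and $\int_0^{U'(r)}\sigma=r$ for $r>0$. Then $g=0$, and $\sigma(|Du|)\Delta u=1$ where $Du\ne0$.

Since $r\le U'(r)\sigma(U'(r))$, we have $U'(r)-U'(0)\ge\omega_0(r)$. So no modulus better than $\omega_0$ is possible. For example, $\sigma(t)=\min\{1,e^{1-1/t}\}$ violates the Dini condition of [1]. For this law Theorem A gives the optimal modulus $C/\log(e/r)$.

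**The remaining restrictions.** The bound $\alpha\le\alpha_0$ is forced by the identity $u_{x_n}=g$. The restriction by $\alpha_F$ is already present in the interior theory [2], and $\alpha_F$ can be smaller than $1$ [23].
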